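\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SRB}{\mathrm{SRB}}
\newcommand{\MME}{\mathrm{MME}}

\title[Fourier Decay from a Single Unstable Curve]
{Fourier Decay for Skew Products\\ from a Single Unstable Curve}
\author{Claude}
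\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leclerc and Ren proved that the SRB measure and the measure of maximal entropy of a real analytic skew product $T(x,y)=(f(x),g(x,y))$, with expanding base and contracting fibers, have polynomial Fourier decay unless the attractor is a horizontal circle. We give a short proof that uses no transversality between unstable curves. The unstable curve of a fixed point is the graph of a bounded, limit periodic, analytic function, and this bounds its order of contact with straight lines uniformly. We also prove the one-dimensional estimate needed for the measure of maximal entropy, which the original proof quotes.
\end{abstract}

\maketitle

\section{Introduction}

Put $\mathbb{S}^1=\R/\Z$ and $U=[-1,1]$. This note concerns real analytic maps
$$
T:\mathbb{S}^1\times U\to\mathbb{S}^1\times U,\qquad T(x,y)=(f(x),g(x,y)),
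$$
for which $f$ is expanding and $|\partial_yg|<1$ everywhere. The \emph{solenoidal attractor} of $T$ is
$$
\cS:=\bigcap_{n\ge0}T^n(\mathbb{S}^1\times U).
$$
It is called a \emph{single horizontal graph} if $\cS=\mathbb{S}^1\times\{y_0\}$ for some $y_0\in U$.

Because the fibers are contracted, each $f$-invariant probability measure has exactly one $T$-invariant lift. The SRB measure $\omega_{\SRB}$ is the lift of the absolutely continuous invariant probability measure $\mu_{\SRB}$ of $f$. The measure of maximal entropy $\omega_{\MME}$ is the lift of the measure of maximal entropy $\mu_{\MME}$ of $f$. We write
$$
\widehat\omega(k,\xi):=\int e^{2\pi i(kx+\xi y)}\,d\omega(x,y).
$$
Our aim is a short and self-contained proof of the following theorem of Leclerc and Ren \cite[Theorem~1.1]{LR26}.

\begin{theorem}\label{th:main}
Let $T$ be as above, and let $\omega$ be either $\omega_{\SRB}$ or $\omega_{\MME}$. If $\cS$ is not a single horizontal graph, then for some $C>1$ and $\gamma\in(0,1)$,
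$$
|\widehat\omega(k,\xi)|\le C(1+|k|+|\xi|)^{-\gamma}\qquad\text{for all }(k,\xi)\in\Z\times\R .
$$
\end{theorem}

The hypothesis on $\cS$ cannot be dropped, since $|\widehat\omega(0,\cdot)|\equiv1$ for a probability measure on a horizontal circle.

\begin{remark}
In \cite{LR26} it is also assumed that $\partial_yg$ never vanishes. We do not need this.
\end{remark}

\subsection{Background and motivation}

Solenoidal attractors are usually studied through transversality, that is, by showing that different unstable curves are rarely close to tangent. This is how Tsujii \cite{Ts01} and Rams \cite{Ra03} obtained absolute continuity of the SRB measure, and how Avila, Gou\"ezel and Tsujii \cite{AGT06} obtained smoothness of its density.

The proof in \cite{LR26}, which is the only earlier proof of Theorem~\ref{th:main} known to us, also uses transversality. It applies the Cauchy--Schwarz inequality, so that the phases become differences of two unstable curves. Such differences can be arbitrarily small, and a ``tree theorem'' is needed to show that they rarely are. That theorem occupies \cite[Sections~5--9]{LR26}. It rests on a renormalization and on separate transversality arguments for $\partial_y^2g\not\equiv0$ and $\partial_y^2g\equiv0$.

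We use curvature instead. A smooth measure on an analytic arc that is not a segment has polynomial Fourier decay \cite[Chapter~VIII, \S3.2]{St93}. Analogues for self-similar measures appear in \cite{ACWW,BB25,AK25,BY26}, and Banaji and Yu \cite{BY26} use, as we do, a \L ojasiewicz inequality that is uniform over a compact analytic family. Leclerc and Ren themselves argue by curvature when $\cS$ is the graph of one periodic function, noting that such a function cannot be affine unless it is constant \cite[Proposition~4.3]{LR26}. Our main observation is that this argument extends to limit periodic functions, and then covers every attractor. The complex extension of unstable curves and their behavior under integer translations are already in \cite[Section~2]{LR26}, where the use of translations is credited to Gao and Shen \cite{GS24}.

For $\xi=0$, Theorem~\ref{th:main} contains the Fourier decay of $\mu_{\MME}$, so some one-dimensional input is unavoidable. Results of this kind were obtained from the sum-product method of Bourgain and Dyatlov \cite{BD17} in \cite{SS24,Le22,BS23}. Algom, Rodriguez Hertz and Wang \cite{AHW23}, following Li \cite{Li22}, obtained them from Dolgopyat's method \cite{Do98} and renewal theory. Leclerc and Ren quote a version from \cite{Le25}. We prove the version that we need, and claim no novelty for its statement.

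\subsection{Outline of the proof}

Let $\theta:\R\to U$ be the function whose graph, wound around the cylinder, is the unstable curve of a fixed point.

\medskip
\noindent\textbf{Reduction to one curve.}
Both measures are limits of measures on long pieces of this graph. Hence $\widehat\omega(k,\xi)$ is a limit of averages of oscillatory integrals over $[0,1]$ with phases
$$
\phi(x)=\alpha x+\beta\theta(x+j),\qquad \alpha^2+\beta^2=1,\quad j\in\Z .
$$
We bound each of these integrals separately.

\medskip
\noindent\textbf{Rigidity.}
The function $\theta$ is bounded and holomorphic on a strip, so the phases form a normal family. If a limit of phases is constant, then some limit of translates of $\theta$ is affine and bounded, hence constant. Since $\theta$ is a uniform limit of periodic functions, $\theta$ itself is then constant, and $\cS$ is horizontal. In all other cases, compactness shows that $|\phi'|$ is small only on a bounded number of short intervals. For the SRB measure, one integration by parts finishes the proof.

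\medskip
\noindent\textbf{The base estimate.}
For $\mu_{\MME}$, which is usually singular, we need a substitute for integration by parts. We obtain it from Dolgopyat's $L^2$ estimate by Fourier inversion. Dolgopyat's estimate is in turn derived from two linear inequalities, without cones or Dolgopyat operators.

\subsection{Further discussion}

We bypass the tree theorem and do not reprove it. It describes how the unstable curves are distributed over a given point, which is information of independent interest. Other Gibbs measures are discussed in Remark~\ref{rem:gibbs}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} constructs $\theta$. Section~\ref{sec:measures} gives the formula for $\widehat\omega$ and states two estimates, from which Section~\ref{sec:reduction} deduces Theorem~\ref{th:main}. The first estimate replaces the tree theorem and is proved in Section~\ref{sec:rigidity}. The second is the one-dimensional input, proved in Section~\ref{sec:base}. A reader who accepts that input, as \cite{LR26} does, or who wants only the SRB measure, can stop after Section~\ref{sec:rigidity}.

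\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $T$ unless we say otherwise. Passing to an iterate of $T$ changes neither $\cS$ nor the two measures, and rotating the base does not change $|\widehat\omega|$. So we may assume that $f'>1$ and $f(0)=0$.

Let $b\ge2$ be the degree of $f$, let $F:\R\to\R$ be the lift fixing $0$, and put $G:=F^{-1}$. Then
$$
G(x+b)=G(x)+1,\qquad 0<\kappa_0\le G'\le\kappa<1
$$
for some constants $\kappa_0,\kappa$. We view $g$ as $1$-periodic in its first variable.

Let $\cH_n$ be the set of inverse branches
$$
h_{n,j}:[0,1]\to[0,1],\qquad h_{n,j}(x):=G^n(x+j),\qquad 0\le j<b^n .
$$
These are exactly the $n$-fold compositions of elements of $\cH_1$. The intervals $I_h:=h([0,1])$, $h\in\cH_n$, are the \emph{cylinders of level $n$}. They tile $[0,1]$, and $\kappa_0^n\le|I_h|\le\kappa^n$. The function
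\begin{equation}\label{eq:eta}
\eta_n:=\frac{(G^n)''}{(G^n)'}=\sum_{m=0}^{n-1}\Big(\frac{G''}{G'}\circ G^m\Big)\,(G^m)'
\end{equation}
is $b^n$-periodic, and the $m$-th term of the sum is $O(\kappa^m)$. Thus $\eta_n$ converges uniformly on $\R$ to a continuous function $\eta$, and $|\eta_n|\le D$ for some $D\ge1$ and all $n$. This gives bounded distortion: for every inverse branch $h$,
\begin{equation}\label{eq:dist}
|h''|\le Dh',\qquad h'\asymp|I_h| .
\end{equation}

For $0<r<1$, let $\cP(r)$ be the collection of maximal cylinders of length at most $r$. They tile $[0,1]$. Each has length $\asymp r$, since by \eqref{eq:dist} a cylinder and its parent have comparable lengths.

\subsection{The unstable curve and periodic approximations}

\begin{lemma}\label{lem:theta}
There is a bounded holomorphic function $\theta$ on a horizontal strip $\Sigma\supset\R$ with the following properties.
\begin{enumerate}
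\item $\theta(\R)\subset U$, and $\theta(F(x))=g(x,\theta(x))$ for all $x\in\R$.
\item $\theta$ is the uniform limit of functions $\theta_n$, where $\theta_n$ is $b^n$-periodic.
\item If $\theta$ is constant, then $\cS$ is a single horizontal graph.
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity and compactness, we can choose $\varepsilon>0$, $\lambda\in(0,1)$ and $M\ge1$ as follows. Let $V$ be the open $\varepsilon$-neighborhood of $U$ in $\C$. Then $G(z)$ and $g(z,w)$ extend holomorphically to $|\operatorname{Im}z|<\varepsilon$, $w\in V$, and there
$$
|G'|\le1,\qquad|\partial_zg|\le M,\qquad|\partial_wg|\le\lambda .
$$
Let $\Sigma:=\{|\operatorname{Im}z|<(1-\lambda)\varepsilon/M\}$. If $z\in\Sigma$, $w\in V$, and $y$ is the point of $U$ nearest to $w$, then
$$
|G(z)-G(\operatorname{Re}z)|\le|\operatorname{Im}z|,\qquad
|g(z,w)-g(\operatorname{Re}z,y)|<(1-\lambda)\varepsilon+\lambda\varepsilon=\varepsilon .
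$$
Hence $G(\Sigma)\subset\Sigma$ and $g(\Sigma\times V)\subset V$. We may therefore define holomorphic maps $\theta_n:\Sigma\to V$ by
$$
\theta_0:=0,\qquad\theta_{n+1}(z):=g\big(G(z),\theta_n(G(z))\big).
$$
By induction, $\theta_n$ is $b^n$-periodic and maps $\R$ into $U$. Since $V$ is convex, we have $\|\theta_{n+1}-\theta_n\|_\infty\le\lambda\|\theta_n-\theta_{n-1}\|_\infty$. So $\theta_n$ converges uniformly on $\Sigma$, and its limit $\theta$ satisfies (1) and (2).

If $\theta\equiv y_0$, then $g(\cdot,y_0)\equiv y_0$ by (1). Then $T^n(\mathbb{S}^1\times U)$ contains the circle $\mathbb{S}^1\times\{y_0\}$ and lies within distance $2\lambda^n$ of it. This gives (3).
\end{proof}

\section{Invariant measures and the two estimates}\label{sec:measures}

\subsection{A formula for the Fourier transform}

We regard the base measures as measures on $[0,1]$, and use their classical descriptions. The measure $\mu_{\SRB}$ has a $C^1$ density $\rho$ \cite{Kr77}. The measure $\mu_{\MME}$ is the unique probability measure that gives mass $b^{-n}$ to every cylinder of level $n$, for all $n$. Hence
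\begin{equation}\label{eq:selfsim}
\int_{I_h}u\,d\mu_{\MME}=b^{-n}\int u\circ h\,d\mu_{\MME}\qquad(h\in\cH_n).
\end{equation}
An interval of length at most $\kappa_0^n$ meets at most three cylinders of level $n$. So, for some $\delta\in(0,1]$,
\begin{equation}\label{eq:frostman}
\mu_{\MME}(I)\lesssim|I|^\delta\qquad\text{for every interval }I.
\end{equation}

\begin{lemma}\label{lem:formula}
Let $(k,\xi)\in\Z\times\R$. Write $2\pi(k,\xi)=t(\alpha,\beta)$ with $t\ge0$ and $\alpha^2+\beta^2=1$, and put $\phi_j(x):=\alpha x+\beta\theta(x+j)$. Then
\begin{align}
\widehat\omega_{\SRB}(k,\xi)&=\lim_{n\to\infty}\sum_{0\le j<b^n}\int_0^1e^{it\phi_j}\,(\rho\circ h_{n,j})\,h_{n,j}'\,dx,\label{eq:srb}\\
\widehat\omega_{\MME}(k,\xi)&=\lim_{n\to\infty}b^{-n}\sum_{0\le j<b^n}\int e^{it\phi_j}\,d\mu_{\MME}.\label{eq:mme}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ be either measure, and let $\mu$ be its projection to the base. For $x\in[0,1)$ and $y\in U$, the point $T^n(x,y)$ lies in the same fiber as
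$$
T^n(x,\theta(x))=\big(F^n(x)\bmod1,\ \theta(F^n(x))\big),
$$
at distance at most $2\lambda^n$. Since $\omega$ is $T^n$-invariant,
$$
\widehat\omega(k,\xi)=\int e^{2\pi i(kF^n(x)+\xi\theta(F^n(x)))}\,d\mu(x)+O(|\xi|\lambda^n).
$$
Split the integral over the cylinders of level $n$, and change variables by $h_{n,j}$. Since $F^n(h_{n,j}(x))=x+j$ and $e^{2\pi ikj}=1$, the formulas follow.
\end{proof}

\subsection{The two estimates}

Consider the family of holomorphic functions on $\Sigma$
$$
\cF:=\big\{z\mapsto\alpha z+\beta\theta(z+j)\ :\ \alpha,\beta\in\R,\ \alpha^2+\beta^2=1,\ j\in\Z\big\}.
$$
By Cauchy's estimates, $|\phi''|\lesssim1$ on $\R$ for all $\phi\in\cF$. The first estimate controls the set where a phase is nearly stationary.

\begin{theorem}\label{th:sublevel}
Suppose that $\cS$ is not a single horizontal graph. Then there is an integer $K\ge1$ such that, for all $\phi\in\cF$ and $\sigma\in(0,1)$, the set
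$$
Z(\phi,\sigma):=\{x\in[0,1]:|\phi'(x)|\le\sigma\}
$$
can be covered by $K$ intervals of length $O(\sigma^{1/K})$.
\end{theorem}

The second estimate involves only $f$, and handles phases that are not stationary.

\begin{theorem}\label{th:base}
There is $\gamma_0>0$ with the following property. Let $A>0$, and let $\Phi\in C^2([0,1],\R)$ satisfy $|\Phi''|\le A|\Phi'|$ and $\tau:=\min|\Phi'|>0$. Then
$$
\Big|\int e^{i\Phi}\,d\mu_{\MME}\Big|\le C_A\,\tau^{-\gamma_0},
$$
where $C_A$ depends only on $f$ and $A$.
\end{theorem}

\section{Reduction of Fourier decay to the two estimates}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $t$ be as in Lemma~\ref{lem:formula}, so that $t\ge|k|+|\xi|$. We may assume that $t>1$. Put $\sigma:=t^{-1/3}$, and let $\phi\in\cF$.

\medskip
\noindent\textbf{The SRB measure.}
Remove from $[0,1]$ the $K$ intervals given by Theorem~\ref{th:sublevel}. At most $K+1$ intervals remain, and $|\phi'|\ge\sigma$ on each. If $I$ is one of them and $\chi\in C^1([0,1])$, integration by parts gives
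\begin{equation}\label{eq:parts}
\Big|\int_Ie^{it\phi}\chi\,dx\Big|
\le\frac2t\sup_I\Big|\frac\chi{\phi'}\Big|+\frac1t\int_I\Big|\Big(\frac\chi{\phi'}\Big)'\Big|\,dx
\lesssim\frac{\|\chi\|_{C^1}}{t\sigma^2}=\sigma\|\chi\|_{C^1}.
\end{equation}
Adding the trivial bound on the removed intervals, we get
$$
\Big|\int_0^1e^{it\phi}\chi\,dx\Big|\lesssim\sigma^{1/K}\|\chi\|_{C^1}.
$$
By \eqref{eq:dist} we have $\|(\rho\circ h)h'\|_{C^1}\lesssim|I_h|$, and $\sum_{h\in\cH_n}|I_h|=1$. So \eqref{eq:srb} yields
$$
|\widehat\omega_{\SRB}(k,\xi)|\lesssim t^{-1/(3K)}.
$$

\medskip
\noindent\textbf{The measure of maximal entropy.}
The cylinders of $\cP(\sigma)$ that meet $Z(\phi,\sigma)$ lie in $K$ intervals of length $O(\sigma^{1/K})$. By \eqref{eq:frostman}, their total mass is $O(\sigma^{\delta/K})$. If $I_h$ is any other cylinder of $\cP(\sigma)$, then $h'\asymp\sigma$, and $\Phi:=t\,\phi\circ h$ satisfies
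$$
|\Phi'|\gtrsim t\sigma^2=t^{1/3},\qquad
\Big|\frac{\Phi''}{\Phi'}\Big|\le\frac{|\phi''\circ h|}{\sigma}\,h'+D\lesssim1 .
$$
By \eqref{eq:selfsim} and Theorem~\ref{th:base}, the integral of $e^{it\phi}$ over $I_h$ is $O(t^{-\gamma_0/3}\mu_{\MME}(I_h))$. Summing over $\cP(\sigma)$,
$$
\Big|\int e^{it\phi}\,d\mu_{\MME}\Big|\lesssim t^{-\delta/(3K)}+t^{-\gamma_0/3}.
$$
By \eqref{eq:mme}, the same bound holds for $|\widehat\omega_{\MME}(k,\xi)|$.
\end{proof}

\begin{remark}\label{rem:gibbs}
When $f$ is not smoothly conjugate to a linear map, \cite[Remark~1.2]{LR26} extends the theorem to the lift of any Gibbs measure $\mu$ with a H\"older potential. The input, quoted there from \cite[Lemma~E.5]{Le25}, is the bound
$$
\Big|\int e^{it\phi}\chi\,d\mu\Big|\le C\big(t^{-\gamma_1}+\mu(Z(\phi,t^{-\gamma_2}))\big),
$$
where $\gamma_1,\gamma_2>0$, and $C$ is uniform for $\phi$ bounded in $C^2$ and $\chi$ bounded in a fixed H\"older norm. Given the same input, our argument gives this extension too. In \eqref{eq:mme}, the factor $b^{-n}$ is replaced by Gibbs weights $p_h(x)$ under the integral, where $\sum_{h\in\cH_n}p_h=1$ and the functions $p_h/p_h(0)$ are uniformly H\"older. Since $\mu$ satisfies a bound like \eqref{eq:frostman}, Theorem~\ref{th:sublevel} bounds $\mu(Z(\phi,t^{-\gamma_2}))$ by a negative power of $t$. This remark is not used elsewhere.
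\end{remark}

\section{Rigidity of the unstable curve}\label{sec:rigidity}

In this section we prove Theorem~\ref{th:sublevel}. Let $\overline\cF$ be the closure of $\cF$ under locally uniform convergence on $\Sigma$. Since $\theta$ is bounded, $\overline\cF$ is compact by Montel's theorem.

\begin{lemma}\label{lem:rigidity}
If $\overline\cF$ contains a constant function, then $\cS$ is a single horizontal graph.
\end{lemma}

\begin{proof}
After passing to subsequences, we can write the constant function as $\alpha z+\beta\theta_*(z)$, where $\alpha^2+\beta^2=1$ and $\theta_*$ is a locally uniform limit of translates $\theta(\cdot+j_m)$. Since $\theta_*$ is bounded on $\R$, we have $\alpha=0$. Hence $\beta=\pm1$, and $\theta_*$ is a constant $y_0$.

Fix $x\in\R$ and $n\ge0$, and choose $x_m\in[j_m,j_m+b^n]$ congruent to $x$ modulo $b^n$. Then $\theta(x_m)\to y_0$ and $\theta_n(x_m)=\theta_n(x)$, so
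$$
|\theta(x)-y_0|=\lim_{m\to\infty}|\theta(x)-\theta(x_m)|\le2\|\theta-\theta_n\|_\infty .
$$
Letting $n\to\infty$ gives $\theta\equiv y_0$, and Lemma~\ref{lem:theta}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sublevel}]
Let $\phi_*\in\overline\cF$. By Lemma~\ref{lem:rigidity}, the zeros of $\phi_*'$ are isolated. So there are a closed rectangle $Q\subset\Sigma$ containing $[0,1]$ and a number $a>0$ such that $|\phi_*'|\ge2a$ on $\partial Q$.

Suppose that $\phi\in\overline\cF$ satisfies $|\phi'-\phi_*'|<a$ on $Q$. By Rouch\'e's theorem, $\phi'$ has the same number $m$ of zeros in $Q$ as $\phi_*'$. Call them $z_1,\dots,z_m$, with multiplicity. The maximum principle, applied to $\prod_l(z-z_l)/\phi'(z)$, gives
\begin{equation}\label{eq:loj}
|\phi'(x)|\ge c\prod_{l=1}^m|x-z_l|\qquad(x\in[0,1]),
\end{equation}
with $c=a(\operatorname{diam}Q)^{-m}$.

Finitely many such neighborhoods cover $\overline\cF$. Hence there are $c>0$ and $K\ge1$ such that every $\phi\in\cF$ satisfies \eqref{eq:loj} for some $m\le K$ and some $z_1,\dots,z_m\in\C$. If $\sigma\ge c$, we cover $Z(\phi,\sigma)$ by $[0,1]$ itself. If $\sigma<c$, then \eqref{eq:loj} places every point of $Z(\phi,\sigma)$ within distance $(\sigma/c)^{1/K}$ of some $z_l$.
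\end{proof}

This completes the proof of Theorem~\ref{th:main} for the SRB measure.

\section{Oscillatory integrals in the base}\label{sec:base}

In this section we prove Theorem~\ref{th:base}. We write $\mu:=\mu_{\MME}$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The symbol $\E$ denotes the average over a finite set. For a cylinder $J=I_h$, let $\mu_J$ be the normalized restriction of $\mu$ to $J$. By \eqref{eq:selfsim}, $\mu_J=h_*\mu$.

\subsection{The linear and nonlinear cases}

Recall that $\eta$ is the limit of the functions \eqref{eq:eta}. The next lemma is the usual alternative between a coboundary and uniform non-integrability; compare \cite{AGY06,BE17}.

\begin{lemma}\label{lem:dichotomy}
If $\eta$ is $1$-periodic, then $\mu$ has a $C^1$ density.

Otherwise, there are $c_0\in(0,1)$ and $N_0\ge1$ such that the following holds. For every $N\ge N_0$ and every interval $J\subset[0,1]$ with $|J|\le c_0$, a proportion at least $c_0$ of the pairs $(h,\tilde h)\in\cH_N^2$ satisfy
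\begin{equation}\label{eq:uni}
\Big|\frac{h''}{h'}-\frac{\tilde h''}{\tilde h'}\Big|\ge c_0\qquad\text{on }J.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:eta},
\begin{equation}\label{eq:cocycle}
\eta=G''/G'+(\eta\circ G)\,G'.
\end{equation}

Suppose that $\eta$ is $1$-periodic, and let $p(x):=\exp\int_0^x\eta$. Then $p(x+1)=p(1)p(x)$. Integrating \eqref{eq:cocycle} gives $(p\circ G)\,G'=G'(0)\,p$. At $x=b$ this reads $p(1)=p(1)^b$, so $p(1)=1$ and $p$ is $1$-periodic. Therefore
$$
\int_{I_h}p\,dx=G'(0)^n\int_0^1p\,dx\qquad\text{for every }h\in\cH_n .
$$
Thus $p\,dx$ gives equal mass to all cylinders of a given level, and is a multiple of $\mu$.

Now suppose that $\eta$ is not $1$-periodic. Let $X$ be the set of $x\in\R$ such that $\eta$ is constant on $x+\Z$. It is closed and invariant under integer translations, and $X\ne\R$. By \eqref{eq:cocycle},
$$
\eta(x+bj)-\eta(x)=G'(x)\big(\eta(G(x)+j)-\eta(G(x))\big)\qquad(j\in\Z),
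$$
so $G(X)\subset X$. If $x\in X$, then $X$ contains the dense set $\bigcup_nG^n(x+\Z)$, which is impossible. Hence $X$ is empty.

By compactness there is then $a>0$ such that, for every interval $J\subset[0,1]$ with $|J|\le a$, some $j\in\Z$ satisfies $|\eta(\cdot+j)-\eta|\ge7a$ on $J$. Choose $N_0\ge1$ with $\|\eta_N-\eta\|_\infty\le a$ for all $N\ge N_0$. Since $\eta_{N_0}$ is $b^{N_0}$-periodic, translation by a multiple of $b^{N_0}$ changes $\eta$ by at most $2a$. So if $l\equiv j$ and $\tilde l\equiv0$ modulo $b^{N_0}$, then
$$
|\eta_N(\cdot+l)-\eta_N(\cdot+\tilde l)|\ge7a-3a-3a=a\qquad\text{on }J.
$$
For $h=h_{N,l}$ we have $h''/h'=\eta_N(\cdot+l)$. Thus $c_0:=\min(a,b^{-2N_0})$ works.
\end{proof}

\subsection{Dolgopyat's estimate}

For $s\in\R$, let $\cL_su:=\E_{h\in\cH_1}(h')^{is}\,u\circ h$. By the chain rule,
$$
\cL_s^nu=\E_{h\in\cH_n}(h')^{is}\,u\circ h .
$$
By \eqref{eq:selfsim}, $\cL_0$ preserves integrals against $\mu$. Since $|\cL_su|^2\le\cL_0|u|^2$, it follows that $\|\cL_su\|\le\|u\|$.

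The following estimate is due in substance to Dolgopyat \cite{Do98}. We prove it by combining a Lasota--Yorke inequality with cancellation between pairs of branches. For Lebesgue measure, arguments of this type are in \cite{Ts08,BE17}. For singular measures, a fixed $L^2$ gain on each cell is used in \cite{DJ18}.

\begin{proposition}\label{pro:dolgopyat}
Suppose that $\eta$ is not $1$-periodic. Then there are $s_0,c_1>0$ such that, for all $|s|\ge s_0$, $n\ge0$ and $u\in C^1([0,1],\C)$,
$$
\|\cL_s^nu\|\lesssim e^{-c_1n}\big(\|u\|_\infty+\|u'\|_\infty/|s|\big).
$$
\end{proposition}

\begin{proof}
Take $c_0,N_0$ from Lemma~\ref{lem:dichotomy}. Let $|s|\ge s_0:=1/c_0$ and $N\ge N_0$, and put $r:=1/(D|s|)\le c_0$. All averages in this proof are over $\cH_N$. Define
$$
u^\sharp(x):=r\max\{|u'(y)|:y\in[0,1],\ |y-x|\le r\}.
$$
For $h\in\cH_N$ and $x,y\in[0,1]$ with $|x-y|\le r$, we have
\begin{equation}\label{eq:freeze}
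r\,|(u\circ h)'(y)|\le\kappa^Nu^\sharp(h(x)),\qquad|u(h(y))-u(h(x))|\le\kappa^Nu^\sharp(h(x)).
\end{equation}

\medskip
\noindent\textbf{Step 1: The Lasota--Yorke inequality.}
By \eqref{eq:dist}, the derivative of $(h')^{is}$ has modulus at most $1/r$. So \eqref{eq:freeze} gives $(\cL_s^Nu)^\sharp\le\cL_0^N(|u|+2\kappa^Nu^\sharp)$ pointwise, and hence
\begin{equation}\label{eq:LY}
\|(\cL_s^Nu)^\sharp\|\le\|u\|+2\kappa^N\|u^\sharp\| .
\end{equation}

\medskip
\noindent\textbf{Step 2: Cancellation on one cylinder.}
Let $J\in\cP(r)$. For $h,\tilde h\in\cH_N$, put $\psi:=s\log(h'/\tilde h')$ and $M_{h,\tilde h}:=\int e^{i\psi}\,d\mu_J$. If the pair satisfies \eqref{eq:uni}, then
$$
c_0|s||x-y|\le|\psi(x)-\psi(y)|\le2\qquad(x,y\in J).
$$
Since $1-\cos v\ge v^2/3$ for $|v|\le2$, such a pair has
$$
1-|M_{h,\tilde h}|^2=\iint\big(1-\cos(\psi(x)-\psi(y))\big)\,d\mu_J\,d\mu_J
\gtrsim s^2\iint(x-y)^2\,d\mu_J\,d\mu_J\gtrsim1 .
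$$
The last bound holds because $\mu_J$ is the image of $\mu$ under a map with derivative $\asymp1/|s|$. These pairs make up a proportion at least $c_0$, and $|M_{h,\tilde h}|\le1$ for all pairs. So $\E_{h,\tilde h}|M_{h,\tilde h}|^2\le q^4$ for some $q\in(0,1)$ that does not depend on $N$, $s$ or $J$. By the Cauchy--Schwarz inequality, for any complex numbers $a_h$,
\begin{equation}\label{eq:cell}
\int\big|\E_h\,a_h\,h'(y)^{is}\big|^2\,d\mu_J(y)=\E_{h,\tilde h}\,a_h\overline{a_{\tilde h}}\,M_{h,\tilde h}\le q^2\,\E_h|a_h|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: Contraction.}
If $x$ and $y$ lie in the same $J\in\cP(r)$, then by \eqref{eq:freeze},
$$
|\cL_s^Nu(y)|\le\big|\E_h\,u(h(x))\,h'(y)^{is}\big|+\kappa^N\cL_0^N(u^\sharp)(x).
$$
Take $L^2$ norms in $(x,y)$ for the measure $\sum_{J\in\cP(r)}\mu(J)\,\mu_J\otimes\mu_J$, both of whose marginals equal $\mu$. By \eqref{eq:cell}, the first term on the right has squared norm at most $q^2\int\cL_0^N|u|^2\,d\mu=q^2\|u\|^2$. Therefore
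\begin{equation}\label{eq:gain}
\|\cL_s^Nu\|\le q\|u\|+\kappa^N\|u^\sharp\| .
\end{equation}
Let $a:=(1-q)/2$ and $\|u\|_*:=\|u\|+a\|u^\sharp\|$. Fix $N\ge N_0$ with $2\kappa^N\le a(1-a)$. Then \eqref{eq:LY} and \eqref{eq:gain} give
$$
\|\cL_s^Nu\|_*\le(1-a)\|u\|+2\kappa^N\|u^\sharp\|\le(1-a)\|u\|_* .
$$
Hence $\|\cL_s^nu\|\le(1-a)^{\lfloor n/N\rfloor}\|u\|_*$. Since $\|u\|_*\le\|u\|_\infty+\|u'\|_\infty/|s|$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:base}}

We linearize the phase on small cylinders and average over the resulting frequencies. This scheme comes from Algom, Rodriguez Hertz and Wang \cite{AHW21,AHW23}, who use an averaging bound of Hochman \cite{Ho22}. Chishti \cite{Ch26} has shown that integral bounds on the twisted operators suffice for it, with no renewal theorem. The version below uses a stopping time and positivity in place of the large deviation bound in \cite{Ch26}.

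\begin{proof}
Implied constants may now depend on $A$. If $\eta$ is $1$-periodic, then $\mu$ has a $C^1$ density, and integration by parts as in \eqref{eq:parts} gives the bound $O(1/\tau)$. So we may assume that Proposition~\ref{pro:dolgopyat} applies. We may also assume that $\tau\ge2$ and $\Phi'>0$. Then $\tau\le\Phi'\le e^A\tau$. Put
$$
R:=\tau^\epsilon,\qquad\epsilon:=\tfrac16\min\big(1,\,c_1/|\log\kappa_0|\big).
$$
Let $\mathcal N$ be the set of levels of the cylinders in $\cP(R^3/\tau)$. Each $n\in\mathcal N$ satisfies $\kappa^n\gtrsim1/\tau$ and $\kappa_0^n\le R^3/\tau\le\tau^{-1/2}$. Consequently,
\begin{equation}\label{eq:levels}
\#\mathcal N\lesssim\log\tau,\qquad e^{-c_1n}\le R^{-3}\quad(n\in\mathcal N).
\end{equation}

\medskip
\noindent\textbf{Step 1: Linearization.}
For any inverse branch $h$, let $\ell_h:=\log\big(R^{-3}(\Phi\circ h)'\big)$. If $I_h\in\cP(R^3/\tau)$, then by \eqref{eq:dist} we have $|(\Phi\circ h)''|\lesssim R^3$, and $\ell_h$ takes values in a compact interval depending only on $f$ and $A$. Fix a smooth, compactly supported function $W\ge0$ that equals $1$ on this interval. For $J\in\cP(R^{-2})$, define
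$$
B_J(v):=W(v)\,\Big|\int\exp(iR^3e^vy)\,d\mu_J(y)\Big|^2 .
$$
If $I_h\in\cP(R^3/\tau)$ and $x\in J$, then on $J$ the function $\Phi\circ h$ differs from its tangent line at $x$ by $O(R^3|J|^2)=O(R^{-1})$. Hence
\begin{equation}\label{eq:linear}
\Big|\int e^{i\Phi\circ h}\,d\mu_J\Big|^2=B_J(\ell_h(x))+O(R^{-1}).
\end{equation}
By \eqref{eq:selfsim} and Jensen's inequality,
$$
\Big|\int e^{i\Phi}\,d\mu\Big|^2\le\sum_{I_h\in\cP(R^3/\tau)}\ \sum_{J\in\cP(R^{-2})}\mu(I_h)\,\mu(J)\,\Big|\int e^{i\Phi\circ h}\,d\mu_J\Big|^2 .
$$
Insert \eqref{eq:linear}, averaged in $x$ against $\mu_J$. Since $B_J\ge0$, we may then enlarge the sum to all branches $h$ with level in $\mathcal N$. This gives
\begin{equation}\label{eq:enlarge}
\Big|\int e^{i\Phi}\,d\mu\Big|^2\le\sum_{n\in\mathcal N}\ \sum_{J\in\cP(R^{-2})}\int_J\E_{h\in\cH_n}B_J(\ell_h(x))\,d\mu(x)+O(R^{-1}).
\end{equation}

\medskip
\noindent\textbf{Step 2: The Fourier transform of $B_J$.}
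Write $B_J(v)=\int\widehat B_J(s)e^{isv}\,ds$. We claim that
\begin{equation}\label{eq:Bhat}
|\widehat B_J(s)|\lesssim\min\big(R^{-\delta/2},\,R^2s^{-2}\big).
\end{equation}
Expanding the square,
$$
B_J(v)=\iint W(v)\exp\big(iR^3(y-z)e^v\big)\,d\mu_J(y)\,d\mu_J(z).
$$
Here $R^3|y-z|\le R$, so $|B_J''|\lesssim R^2$. This gives the second bound.

For the first, use $|\widehat B_J|\le\int B_J\,dv$. The measure $\mu_J$ is the image of $\mu$ under a map with derivative $\asymp R^{-2}$. So, by \eqref{eq:frostman}, the pairs with $|y-z|\le R^{-5/2}$ have mass $O(R^{-\delta/2})$. For any other pair, integration by parts shows that the integral in $v$ is $O(R^{-3}|y-z|^{-1})=O(R^{-1/2})$. This proves \eqref{eq:Bhat}.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Let $u_s:=(R^{-3}\Phi')^{is}$. Then $|u_s|=1$, $|u_s'|\le A|s|$, and $\E_{h\in\cH_n}e^{is\ell_h}=\cL_s^nu_s$. Use the first bound of \eqref{eq:Bhat} for $|s|<s_0$ and the second for $|s|\ge s_0$. We obtain
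$$
\E_{h\in\cH_n}B_J(\ell_h(x))=\int\widehat B_J(s)\,\cL_s^nu_s(x)\,ds
\lesssim R^{-\delta/2}+R^2\int_{|s|\ge s_0}|\cL_s^nu_s(x)|\,\frac{ds}{s^2}.
$$
The right side does not depend on $J$. By Proposition~\ref{pro:dolgopyat}, its integral against $\mu$ is $O(R^{-\delta/2}+R^2e^{-c_1n})$. With \eqref{eq:levels} and \eqref{eq:enlarge}, this yields
$$
\Big|\int e^{i\Phi}\,d\mu\Big|^2\lesssim R^{-\delta/2}\log\tau .
$$
So Theorem~\ref{th:base} holds with $\gamma_0=\epsilon\delta/5$, and the proof of Theorem~\ref{th:main} is complete.
\end{proof}

\subsection*{Declaration of AI use}
The proofs and the text of this note were produced by Claude, an AI model developed by Anthropic.

\begin{thebibliography}{ACWW24}

\bibitem[ACWW24]{ACWW}
A.~Algom, Y.~Chang, M.~Wu and Y.-L.~Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

\bibitem[AGT06]{AGT06}
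A.~Avila, S.~Gou\"ezel and M.~Tsujii, \emph{Smoothness of solenoidal attractors}, Discrete Contin. Dyn. Syst. \textbf{15} (2006), 21--35.

\bibitem[AGY06]{AGY06}
A.~Avila, S.~Gou\"ezel and J.-C.~Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 143--211.

\bibitem[AHW21]{AHW21}
A.~Algom, F.~Rodriguez Hertz and Z.~Wang, \emph{Pointwise normality and Fourier decay for self-conformal measures}, Adv. Math. \textbf{393} (2021), 108096.

\bibitem[AHW23]{AHW23}
A.~Algom, F.~Rodriguez Hertz and Z.~Wang, \emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

\bibitem[AK25]{AK25}
A.~Algom and O.~Khalil, \emph{$L^2$-flattening of self-similar measures on non-degenerate curves}, arXiv:2507.07321.

\bibitem[BB25]{BB25}
S.~Baker and A.~Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, Math. Ann. \textbf{392} (2025), 209--261.

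\bibitem[BD17]{BD17}
J.~Bourgain and S.~Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. \textbf{27} (2017), 744--771.

\bibitem[BE17]{BE17}
O.~Butterley and P.~Eslami, \emph{Exponential mixing for skew products with discontinuities}, Trans. Amer. Math. Soc. \textbf{369} (2017), 783--803.

\bibitem[BS23]{BS23}
S.~Baker and T.~Sahlsten, \emph{Spectral gaps and Fourier dimension for self-conformal sets with overlaps}, arXiv:2306.01389.

\bibitem[BY26]{BY26}
A.~Banaji and H.~Yu, \emph{Fourier transform of nonlinear images of self-similar measures: qualitative aspects}, arXiv:2606.09743.

\bibitem[Chi26]{Ch26}
R.~Chishti, \emph{Averaged windows and polynomial Fourier decay for Gibbs measures}, arXiv:2612.44118.

\bibitem[DJ18]{DJ18}
S.~Dyatlov and L.~Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

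\bibitem[Dol98]{Do98}
D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. (2) \textbf{147} (1998), 357--390.

\bibitem[GS24]{GS24}
R.~Gao and W.~Shen, \emph{Low complexity of optimizing measures over an expanding circle map}, 2024.

\bibitem[Hoc22]{Ho22}
M.~Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. \textbf{251} (2022), 527--539.

\bibitem[Krz77]{Kr77}
K.~Krzy\.zewski, \emph{Some results on expanding mappings}, Ast\'erisque \textbf{50} (1977), 205--218.

\bibitem[Lec22]{Le22}
G.~Leclerc, \emph{On oscillatory integrals with H\"older phases}, arXiv:2211.08088.

\bibitem[Lec25]{Le25}
G.~Leclerc, \emph{Fourier decay of equilibrium states and the Fibonacci Hamiltonian}, arXiv:2507.23731.

\bibitem[Li22]{Li22}
J.~Li, \emph{Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 1613--1686.

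\bibitem[LR26]{LR26}
G.~Leclerc and H.~Ren, \emph{Fourier decay of SRB measures for skew products}, arXiv:2609.17743.

\bibitem[Ram03]{Ra03}
M.~Rams, \emph{Absolute continuity of the SBR measure for non-linear fat baker maps}, Nonlinearity \textbf{16} (2003), 1649--1655.

\bibitem[SS24]{SS24}
T.~Sahlsten and C.~Stevens, \emph{Fourier transform and expanding maps on Cantor sets}, Amer. J. Math. \textbf{146} (2024), 945--982.

\bibitem[Ste93]{St93}
E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[Tsu01]{Ts01}
M.~Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity \textbf{14} (2001), 1011--1027.

\bibitem[Tsu08]{Ts08}
M.~Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 291--317.

\end{thebibliography}

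\end{document}
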